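\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}


\begin{document}

\title[Simple augmented trees and a change of parents]
{Simple augmented trees, a change of parents, and Lipschitz equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A80; Secondary 05C05, 05C12}
\keywords{self-similar set, simple augmented tree, rearrangeable matrix,
near-isometry, hyperbolic boundary}

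\begin{abstract}
A theorem of J.~J.~Luo states that a simple augmented tree with a
rearrangeable incidence matrix is near-isometric to its underlying tree. We
give a short proof from the definitions. The rearranging matrices assign one
new parent to each horizontal component. The resulting tree is isomorphic to
the original one, and its metric differs from that of the augmented tree by a
bounded amount. The argument uses no matrix powers, canonical geodesics or
hyperbolicity criterion. It also applies to the quotient graph of an
overlapping system.
\end{abstract}

\maketitle

\section{Introduction}

The cells of a self-similar set are indexed by a tree of finite words.
Kaimanovich \cite{Ka03} recorded which cells are neighbours by adding
horizontal edges to this tree, and called the result an augmented tree. Lau
and Wang \cite{LW09,LW17} developed the construction for general iterated
function systems (IFS) of similitudes. They proved that the graph is Gromov
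hyperbolic and that its boundary is H\"older equivalent to the self-similar
set.

Two metric spaces are {\it Lipschitz equivalent}, written $Y\simeq Y'$, if
some bijection between them is Lipschitz in both directions. Falconer and
Marsh \cite{FM92} studied this relation for self-similar Cantor sets, and Rao,
Ruan and Xi \cite{RRX06} settled a question of David and Semmes in which the
cells touch. Luo and Lau \cite{LL13} brought augmented trees into the subject,
using a rearrangement idea that goes back to \cite{RRX06} and to Deng and He
\cite{DH12}. The method was extended in \cite{L13,DLL15} and then, by Luo
\cite{L16}, to unequal ratios and overlaps; see \cite{KLLW} for a survey. Our
purpose is to simplify the proof of the main theorem of \cite{L16}.

Fix similitudes $S_1,\dots,S_N$ of a Euclidean space, $N\ge2$, with ratios
$r_i\in(0,1)$ and attractor $K$, and put $r=\min_i r_i$. For a word
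$x=i_1\cdots i_k$ write $S_x=S_{i_1}\circ\cdots\circ S_{i_k}$,
$r_x=r_{i_1}\cdots r_{i_k}$ and $K_x=S_x(K)$. Let $X_0$ consist of the empty
word $\vartheta$, and let
\[
X_n=\{i_1\cdots i_k:\ r_{i_1}\cdots r_{i_k}\le r^n<r_{i_1}\cdots r_{i_{k-1}}\}
\quad(n\ge1),\qquad X=\bigcup_{n\ge0}X_n.
\]
A word $x\in X_n$ has {\it level} $|x|=n$. If $n\ge1$, its {\it parent}
$x^{-1}$ is its prefix in $X_{n-1}$. The {\it vertical} edges $\E_v$ join each
word to its parent. For a fixed $\kappa>0$, the {\it horizontal} edges $\E_h$
join distinct $x,y\in X_n$ with $\dist(K_x,K_y)\le\kappa r^n$. The {\it
augmented tree} is the graph $(X,\E)$ with $\E=\E_v\cup\E_h$.

The augmented tree is {\it simple} if its horizontal components, taken with
their descendants, fall into finitely many isomorphism classes. In that case a
matrix $A$ counts the children of a component, a matrix $B$ counts the
children of a vertex, and $\bu$ counts the vertices of each type in a
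component (see Definitions \ref{def-simple} and \ref{def-rearr}). A {\it
near-isometry} is a bijection between two graphs that changes distances by at
most an additive constant. We write $d_\G$ for the graph distance of an edge
set $\G$. The following is \cite[Theorem 1.1]{L16}, with explicit constants.

\begin{theorem}\label{th-main}
Let $(X,\E)$ be a simple augmented tree whose incidence matrix $A$ is
$(B,\bu)$-rearrangeable, and let $M$ be the largest size of a horizontal
component. Then there is a level-preserving bijection $\sigma:X\to X$ such
that
\begin{equation}\label{eq-main}
1-M\ \le\ d_{\E_v}(\sigma(x),\sigma(y))-d_\E(x,y)\ \le\ 2
\qquad (x,y\in X).
\end{equation}
Thus $\sigma$ is a near-isometry from $(X,\E)$ to $(X,\E_v)$, and the
hyperbolic boundaries satisfy $\partial(X,\E)\simeq\partial(X,\E_v)$.
\end{theorem}

The proof in \cite{L16} first shows that rearrangeability passes to matrix
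powers, and uses this to make the components small compared with the number
of children. It then rearranges the components inside an inductive
construction of $\sigma$ that carries two invariants. Finally it estimates
distances through canonical geodesics and the hyperbolicity criterion of
\cite{LW09}. The shortest version of that argument known to us is
\cite[Theorem 4.4]{L13}. It needs no matrix powers, but it keeps the other two
steps, and it treats only trees in which all vertices of a level have equally
many children.

We leave the vertices where they are and change their parents. The hypothesis
says that each horizontal component can be given a single new parent, without
altering how many children of each type any vertex has. These choices are made
independently for the different parent components. The new tree is isomorphic
to the old one, because both have incidence matrix $B$. Contracting the
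components turns the new tree and the augmented tree into the same tree, so
their metrics nearly agree. In this way the construction of $\sigma$ does not
involve components, and the distance estimate does not involve $\sigma$.

Several ingredients are borrowed. The grouping of components by a rearranging
matrix is that of \cite{LL13,L16}, and the map $\sigma$ we obtain is of the
same kind as theirs. The tree of components is the quotient tree of Deng, Lau
and Luo, who compare it with the augmented tree by means of canonical
geodesics \cite[Proposition 2.3]{DLL15}. Attaching a whole cluster of vertices
to one vertex of the previous level is a standard way to approximate a graph
by a tree. It comes, with the estimate in Lemma \ref{lem}, from the layering
partitions of Brandst\"adt, Chepoi and Dragan \cite{BCD99,CD00}; see also
\cite{CDNRV}. What we add is the observation that the rearranging matrices
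select an approximating tree of this form that is isomorphic to $(X,\E_v)$.

For an overlapping IFS one passes to a quotient $X^\sim$ and a reduced tree
$(X^\sim,\E_v^*)$, both described in Section 3. The same argument gives
\cite[Theorem 1.2]{L16}.

\begin{theorem}\label{th-quotient}
Theorem \ref{th-main} remains true with $(X^\sim,\E)$ and $(X^\sim,\E_v^*)$ in
place of $(X,\E)$ and $(X,\E_v)$.
\end{theorem}

A self-similar set is {\it dust-like} if its pieces $S_i(K)$ are pairwise
disjoint. The application to self-similar sets, \cite[Theorem 1.3]{L16}, can
also be read off from the new tree.

\begin{theorem}\label{th-sets}
Under the hypothesis of Theorem \ref{th-main}, $K$ is Lipschitz equivalent to
a dust-like self-similar set with ratios $r_1,\dots,r_N$. Under that of
Theorem \ref{th-quotient}, $K$ is Lipschitz equivalent to the boundary of the
reduced tree, with visual parameter $a=-\log r$.
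\end{theorem}

Section 2 contains the definitions and the one lemma we need. Theorems
\ref{th-main} and \ref{th-quotient} are proved in Section 3, and Theorem
\ref{th-sets} in Section 4. Section 5 comments on the hypotheses. None of the
proofs relies on a result from the papers cited above.

\section{Simple augmented trees}

In a connected graph with root $\vartheta$ and distance $d$, put
$|x|=d(\vartheta,x)$. For $a>0$, the {\it Gromov product} and the {\it visual
metric} are
\begin{equation}\label{eq-visual}
|x\wedge y|=\tfrac12\big(|x|+|y|-d(x,y)\big),\qquad
\rho_a(x,y)=e^{-a|x\wedge y|}\quad(x\ne y),
\end{equation}
with $\rho_a(x,x)=0$. When $\rho_a$ is comparable to a metric, the {\it
hyperbolic boundary} is the set of points added to the graph by completion.
On a tree, $\rho_a$ is an ultrametric. For the augmented trees of Theorem
\ref{th-main}, comparability with a metric will come out of the proof, for
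every $a>0$.

A {\it horizontal component}, or simply a {\it component}, is a connected
component of $(X,\E_h)$. Let $\F$ be the set of components, and let $T(x)$ be
the component containing $x$. Since $K_x\subset K_{x^{-1}}$, the parents of
two horizontal neighbours are either equal or horizontal neighbours. Hence the
parents of all vertices of a component $Z\ne\{\vartheta\}$ lie in a single
component $Z^{-1}$ of the previous level. We call $Z$ a {\it child} of
$Z^{-1}$. This makes $\F$ a tree with root $\{\vartheta\}$, and we denote its
distance by $d_\F$.

\begin{Lem}\label{lem}
Let $\G$ be a set of edges on $X$ and let $L\ge0$. Assume that
\begin{enumerate}
\item[(a)] the ends of each edge lie in components that are equal or adjacent
in $\F$;
\item[(b)] each $x\ne\vartheta$ has a neighbour in $T(x)^{-1}$;
\item[(c)] $d_\G(x,y)\le L$ whenever $T(x)=T(y)$.
\end{enumerate}
Then for all $x,y\in X$,
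\[
0\le d_\G(x,y)-d_\F(T(x),T(y))\le L.
\]
\end{Lem}

\begin{proof}
By (a), a path from $x$ to $y$ projects to a walk from $T(x)$ to $T(y)$ that
is no longer. This gives the first inequality. For the second, let $T$ be the
last common ancestor of $T(x)$ and $T(y)$ in $\F$. By (b), we can climb from
$x$ and from $y$ into $T$ in a total of $d_\F(T(x),T(y))$ steps. By (c), at
most $L$ further steps join the two vertices reached.
\end{proof}

For $T\in\F$, let $T_\D$ be the subgraph of $(X,\E)$ spanned by the vertices
of $T$ and their descendants. Two components $T,T'$ are {\it equivalent} if
there is an isomorphism $T_\D\to T'_\D$ that takes $T$ to $T'$ and respects
vertical and horizontal edges. Two vertices have the same {\it type} if the
rooted subtrees of $(X,\E_v)$ below them are isomorphic. Equivalent components
contain equally many vertices of each type.

\begin{Def}[\cite{DLL15,L16}]\label{def-simple}
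The augmented tree is {\it simple} if there are finitely many classes of
components, $[T_1],\dots,[T_m]$. There are then finitely many types
$1,\dots,q$, and we write $\tau(x)$ for the type of $x$. Put
\begin{align*}
a_{ij}&=\text{number of children in $[T_j]$ of a component in $[T_i]$},\\
b_{kl}&=\text{number of children of type $l$ of a vertex of type $k$},\\
u_{ik}&=\text{number of vertices of type $k$ in a component in $[T_i]$}.
\end{align*}
The {\it incidence matrices} are $A=[a_{ij}]$ and $B=[b_{kl}]$, with rows
$\ba_i$ and $\bb_k$. We set $\bu_i=[u_{i1},\dots,u_{iq}]$ and
$\bu=[\bu_1,\dots,\bu_m]$, and let $\bu^t$ be the $m\times q$ matrix with rows
$\bu_i$.
\end{Def}

\section{Rearrangeable matrices and the proof of Theorem \ref{th-main}}

\begin{Def}[\cite{L16}]\label{def-rearr}
The matrix $A$ is {\it $(B,\bu)$-rearrangeable} if for each $i$ there is a
$p\times m$ matrix $C$ of nonnegative integers, where $p=\sum_k u_{ik}$, such
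that
\begin{enumerate}
\item[(i)] the rows of $C$ add up to $\ba_i$;
\item[(ii)] for each $k$, exactly $u_{ik}$ rows of $C\bu^t$ equal $\bb_k$.
\end{enumerate}
We call $C$ a {\it rearranging matrix}.
\end{Def}

The entries of $C$ count components. Their integrality is explicit in
\cite[Definition 3.1]{DLL15}, and is understood and used in \cite{L16}.

The rows of $B$ are distinct, since the types of the children of a vertex,
counted with multiplicity, determine its type. So (ii) accounts for all $p$
rows of $C\bu^t$. Given $T\in[T_i]$, we can therefore index the rows of $C$ by
the $p$ vertices of $T$ in such a way that
\begin{equation}\label{eq-C}
\sum_{x\in T}c_{xj}=a_{ij}\quad(1\le j\le m),\qquad
\sum_{j=1}^m c_{xj}\bu_j=\bb_{\tau(x)}\quad(x\in T).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th-main}]
{\it New parents.} For each component $T$, share out the children of $T$ in
$\F$ among the vertices of $T$, so that $x$ receives $c_{xj}$ components of
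class $[T_j]$. The first identity in \eqref{eq-C} allows this. Join $x$ to
every vertex of every component it receives, and let $\E'$ be the set of all
these edges. Each $y\ne\vartheta$ gets exactly one new parent. This parent
lies in $T(y)^{-1}$ and is shared by all vertices of $T(y)$. In particular,
$(X,\E')$ is a tree with the same root and levels as $(X,\E_v)$.

\smallskip
{\it The two trees are isomorphic.} By the second identity in \eqref{eq-C}, a
vertex of type $k$ has $b_{kl}$ children of type $l$ in $(X,\E')$, just as in
$(X,\E_v)$. Put $\sigma(\vartheta)=\vartheta$. Once $\sigma(x)$ is defined and
has the type of $x$, let $\sigma$ map the $\E'$-children of $x$ onto the
$\E_v$-children of $\sigma(x)$ by any type-preserving bijection. This defines
an isomorphism of rooted trees $\sigma:(X,\E')\to(X,\E_v)$.

\smallskip
{\it Distances.} Both $\E$ and $\E'$ satisfy (a) and (b) of Lemma \ref{lem}.
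For $\E$, condition (c) holds with $L=M-1$, because a component is connected
and has at most $M$ vertices. For $\E'$ it holds with $L=2$, because the
vertices of a component have a common new parent. Subtracting the two
estimates gives
\[
1-M\le d_{\E'}(x,y)-d_\E(x,y)\le2.
\]
This is \eqref{eq-main}, since $d_{\E'}(x,y)=d_{\E_v}(\sigma(x),\sigma(y))$.

\smallskip
{\it Boundaries.} Let $\rho_a$ and $\rho_a^v$ be the visual metrics of $\E$
and $\E_v$. In both graphs the distance to the root is the level, which
$\sigma$ preserves. So \eqref{eq-main} and \eqref{eq-visual} give
\[
e^{-a(M-1)/2}\rho_a(x,y)\le\rho_a^v(\sigma(x),\sigma(y))\le e^{a}\rho_a(x,y).
\]
Thus $\rho_a$ is comparable to a metric, and the bijection $\sigma$ extends to
a bi-Lipschitz bijection of the completions. The extension maps $X$ onto $X$,
and hence maps $\partial(X,\E)$ onto $\partial(X,\E_v)$.
\end{proof}

The quotient $X^\sim$ is obtained by identifying words $x,y$ of the same level
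with $S_x=S_y$. Two distinct classes are joined by a vertical or horizontal
edge if they have representatives so joined. A vertex may now have several
parents. The {\it reduced tree} $(X^\sim,\E_v^*)$ keeps only the edge to the
lexicographically first one. In Theorem \ref{th-quotient}, as in \cite{L16},
the components and $A$ refer to $(X^\sim,\E)$, and the types refer to the
reduced tree. The hypothesis is that $A$, $B$ and $\bu$ are defined as in
Definition \ref{def-simple} and satisfy Definition \ref{def-rearr}.

\begin{proof}[Proof of Theorem \ref{th-quotient}]
Let $y,y'\in X^\sim$ be equal or horizontal neighbours, and let $x$ and $x'$
be any parents of $y$ and $y'$ respectively. Since $K_y\subset K_x$ and
$K_{y'}\subset K_{x'}$, the vertices $x,x'$ are equal or horizontal
neighbours. So all parents of the vertices of a component again lie in one
component. Hence $\F$ is a tree, and $\E$ satisfies (a) and (b) of Lemma
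\ref{lem}. The lemma and the proof above now apply word for word, with
$\E_v^*$ in place of $\E_v$.
\end{proof}

\section{Lipschitz equivalence of self-similar sets}

Take $a=-\log r$. The boundary of a rooted tree is then its set of rays from
the root, and two rays that last agree at level $\ell$ are at distance
$r^\ell$.

\begin{proof}[Proof of Theorem \ref{th-sets}]
For $T\in\F$ put $K_T=\bigcup_{x\in T}K_x$, so that $K_Z\subset K_{Z^{-1}}$.
The sets $K_T$ of level $n$ cover $K$, are more than $\kappa r^n$ apart, and
have diameter at most $cr^n$, where $c=M(\diam K+\kappa)$. Sending a ray
$(Z_n)$ of $\F$ to the point of $\bigcap_nK_{Z_n}$ is therefore a bijection
$\partial\F\to K$. Rays at distance $r^\ell$ go to points at distance between
$\kappa r^{\ell+1}$ and $cr^\ell$. Hence $K\simeq\partial\F$.

Every ray $(x_n)$ of the new tree projects to a ray $(T(x_n))$ of $\F$.
Conversely, a ray $(Z_n)$ of $\F$ has exactly one lift, in which $x_n$ is the
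vertex that received $Z_{n+1}$. If two rays of $\F$ last agree at level
$\ell$, their lifts last agree at level $\ell-1$ or $\ell$. Composing with
$\sigma$, we get $K\simeq\partial(X,\E_v)$, or
$K\simeq\partial(X^\sim,\E^*_v)$ in the quotient case.

Now let $K'$ be a dust-like set generated by similitudes $S_i'$ with ratios
$r_i$, and let $g>0$ be the least distance between two of the sets
$S'_i(K')$. The longest common prefix $w$ of distinct $x,y\in X_n$ is a proper
prefix of both, so $\dist(K'_x,K'_y)\ge gr_w>gr^n$. With $\kappa=g$, the
augmented tree of $K'$ thus has no horizontal edges. The first paragraph gives
$K'\simeq\partial(X,\E_v)$, so $K\simeq K'$ under the hypothesis of Theorem
\ref{th-main}.

Such a $K'$ always exists. On $({\mathbb R}^N)^k$, take
$S_i'(z)=r_iPz+(e_i,0,\dots,0)$, where $P$ permutes the $k$ factors cyclically
and $e_1,\dots,e_N$ is the standard basis. With $R=\max_ir_i$, the first block
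of a point of $S_i'(K')$ is within $R^k/(1-R^k)$ of $e_i$. So these sets are
disjoint for large $k$.
\end{proof}

\begin{Exa}
The set in the question of David and Semmes is generated by $S_1(t)=t/5$,
$S_2(t)=(t+3)/5$ and $S_3(t)=(t+4)/5$. Take $\kappa<1$. A component is a row
of touching cells $x_1,\dots,x_p$, listed from left to right, and its children
are
\[
\{x_11\},\qquad \{x_s2,\,x_s3,\,x_{s+1}1\}\quad(1\le s<p),\qquad
\{x_p2,\,x_p3\}.
\]
Hence $p\le3$, the class of a component is determined by $p$, and
\[
A=\begin{bmatrix}1&1&0\\1&1&1\\1&1&2\end{bmatrix},\qquad B=[3],\qquad
\bu=[1,2,3].
\]
Give the $s$-th triple to $x_s$, and the two end components to $x_p$. The new
children of $x_s$ are then $x_s2$, $x_s3$ and $x_{s+1}1$, with the index read
modulo $p$. So the new tree is ternary. We recover the theorem of \cite{RRX06}
that $K$ is Lipschitz equivalent to the dust-like set generated by $t/5$,
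$(t+2)/5$ and $(t+4)/5$.
\end{Exa}

\section{Concluding remarks}

Hyperbolicity of $(X,\E)$ was not used, and it follows from the proof. By
\eqref{eq-main}, $\sigma$ changes each Gromov product by an amount in
$[-1,(M-1)/2]$. As trees are $0$-hyperbolic, in $(X,\E)$ we have
\[
|x\wedge y|\ge\min\{|x\wedge z|,|z\wedge y|\}-(M+1)/2.
\]

Finiteness of the number of classes served only to bound the sizes of the
components and to express the hypothesis by matrices. The types can be
replaced by any labelling in which the label of a vertex determines how many
children of each label it has. The proof of Theorem \ref{th-main} then works
whenever the components have bounded size, and the children of each component
can be shared among its vertices so that these numbers are preserved. Taking
the level as the label gives the near-isometry theorem for Moran sets in
\cite[Theorem 4.4]{L13}.

\end{document}
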